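\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tG}{\theta_{\Gamma}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\LARGE\sf Stabilization with finite variation for one-dimensional\\[2mm]
viscous heat-conducting media\\[3mm]
without a nondegeneracy condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the ``fixed-free'' problem for a one-dimensional viscous heat-conducting medium with large data and a nonmonotone pressure $p=p_0(\eta)+p_1(\eta)\theta$. Ducomet and Zlotnik proved that the specific volume $\eta$ has a limit as $t\to\infty$ if the isotherm has no flat piece at the level of the stationary pressure. We remove this condition. Moreover, we bound the total variation of $\eta(x,\cdot)$ on $(0,\infty)$ uniformly in $x$, and show that the maximal deviations of the velocity, temperature and stress from equilibrium are integrable in time. The bounds depend only on the size of the data. They admit no improvement by a weight: for each fixed pressure law with an unstable phase, the convergence can be arbitrarily slow. Finally, for general state functions and transport coefficients, with no monotonicity in $\eta$ and no growth conditions, every global solution whose specific volume stays in a compact set stabilizes with finite variation.
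\end{abstract}

\section{Introduction}

When the pressure of a viscous compressible medium is not monotone in the specific volume $\eta$, the stationary states may form a large noncompact set, and energy dissipation alone does not show that a solution selects one of them. For isothermal viscoelasticity this question goes back to \cite{AB,P}. Thermoviscoelastic solids were treated in \cite{RZ,HL,SZZ}, and convergence of the strain almost everywhere was obtained in \cite{Sh} for a shape memory model with prescribed boundary temperature. More recent works give uniform bounds for $\eta$ in fluids with phase transitions \cite{W} and local stability of isothermal two-phase states \cite{CPSW}. For a closely related nonlocal gradient flow, bounded solutions may fail to converge even with a cubic nonlinearity \cite{PP}.

The result closest to ours is due to Ducomet and Zlotnik \cite{DZ}; see also \cite{DZn}, and \cite{Z} for the stabilization of the stress and heat flux. They consider the law $p=p_0(\eta)+p_1(\eta)\theta$, a fixed end kept at the temperature $\tG$, and an insulated free end. For large data they obtain two-sided bounds for $\eta$ and estimates of $L^2$ type in time. They prove that $\eta$ converges under the additional condition that $p(\cdot,\tG)$ is not identically equal to a value of the stationary pressure on any interval. This excludes isotherms with a plateau of Maxwell type at such a level. On a plateau there is no restoring force, and $\eta$ drifts with a speed governed by $p_1(\eta)(\theta-\tG)$. Square integrability in time does not control this drift.

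In this paper we prove estimates of $L^1$ type in time, which make the additional condition unnecessary. They are also new when it holds. We then show that no decay rate can be added to them, and extend the stabilization to general media.

The proof has two parts. First, the system with frozen coefficients has no nonzero real eigenfrequency, whatever the sign of $p_\eta$. We deduce that the effects of inertia and heat capacity are small in $L^1$ relative to the motion itself. This step is in the spirit of the Katznelson--Tzafriri theorem \cite{KT}. Second, the remaining quasistatic system has a Lyapunov functional with dissipation of degree one, because a fixed fraction of the released heat escapes through the fixed end. The functional is a weighted relative of those used for the viscous diffusion equation in \cite{NP}. The bounds for $\eta$ and the $L^2$-estimates for the two-term law are taken from \cite{DZ}.

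\section{Setting of the problem and main results}

In Lagrangian mass coordinates $(x,t)\in Q=\Omega\times\R^+$, $\Omega=(0,M)$, the specific volume $\eta$, velocity $v$ and temperature $\theta$ satisfy
\begin{equation}\label{sys}
\eta_t=v_x,\qquad v_t=\sigma_x+g(x),\qquad e(\eta,\theta)_t=\sigma v_x+\pi_x,
\end{equation}
where $\sigma=\nu v_x/\eta-p(\eta,\theta)$ and $\pi=\kappa\theta_x/\eta$. The pressure and internal energy come from a free energy $\Psi(\eta,\theta)$ by $p=-\Psi_\eta$ and $e=\Psi-\theta\Psi_\theta$. The boundary and initial conditions are
\begin{equation}\label{bc}
\begin{gathered}
v|_{x=0}=0,\quad \theta|_{x=0}=\tG,\quad \sigma|_{x=M}=-p_\Gamma,\quad \pi|_{x=M}=0,\\
(\eta,v,\theta)|_{t=0}=(\eta^0,v^0,\theta^0),
\end{gathered}
\end{equation}
with constants $\tG>0$ and $p_\Gamma$.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, $L^{q,r}(Q)=L^r(\R^+;L^q(\Omega))$ and $Q_T=\Omega\times(0,T)$. Let $I\phi(x)=\int_0^x\phi$ and $I^*\phi(x)=\int_x^M\phi$. For $g\in L^1(\Omega)$, the stationary pressure is $p_S:=p_\Gamma-I^*g$; its minimum and maximum are $\underline p_S$ and $\overline p_S$.

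By a \emph{solution} we mean a global regular weak solution: for every $T>0$,
\[
\eta_x,\eta_t\in L^\infty(0,T;L^2(\Omega)),\qquad v,\theta\in H^{2,1}(Q_T),
\]
and the continuous functions $\eta,\theta$ are positive on $\overline Q_T$. Since $v_x\in L^2(0,T;C(\overline\Omega))$, the function $\eta(x,\cdot)$ is locally absolutely continuous for every $x\in\overline\Omega$.

We begin with the media of \cite{DZ}:
\begin{equation}\label{two}
\begin{gathered}
\Psi=-c_V\theta\log\theta-P_0(\eta)-P_1(\eta)\theta,\qquad p_i:=P_i'\in C^1(\R^+),\\
c_V,\nu=\mathrm{const}>0,\qquad \kappa\in C^1(\R^+\times\R^+),\quad 0<\underline\kappa\le\kappa(\eta,\theta)\le\overline\kappa .
\end{gathered}
\end{equation}
Let $N>1$ be arbitrary, and let
\begin{equation}\label{data}
N^{-1}\le\eta^0\le N,\qquad \|v^0\|_4+\|\log\theta^0\|_1+\|\theta^0\|\le N,\qquad \|g\|_1\le N .
\end{equation}
Nuclear fluids and thermoviscoelastic solids correspond respectively to the following conditions.
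\begin{itemize}
\item[(F)] $p_0(0+)=+\infty$, $p_0(+\infty)=0$, $p_1\ge0$, $\eta p_1(\eta)=O(1)$ as $\eta\to\infty$, and $\underline p_S\ge N^{-1}$.
\item[(S)] For some $0<\check\eta\le\hat\eta$, one has $p_0\ge\overline p_S$, $p_1\ge0$ on $(0,\check\eta]$, and $p_0\le\underline p_S$, $p_1\le0$ on $[\hat\eta,\infty)$.
\end{itemize}
In the next two theorems $K,\underline\eta,\overline\eta$ are positive constants depending only on $N,M,\tG,p_\Gamma$ and the medium (including $\check\eta,\hat\eta$). The first theorem collects what we use from \cite[Theorems 1, 2 and Proposition 3]{DZ}.

\begin{known}\label{A}
Assume \eqref{two}, \eqref{data}, and either {\rm(F)} or {\rm(S)}.

1. Every solution satisfies $\underline\eta\le\eta\le\overline\eta$ in $\overline Q$,
\[
\|(v,\theta)\|_{L^{2,\infty}(Q)}+\|(v_x,\theta_x)\|_{L^2(Q)}\le K,
\]
and $\|v(\cdot,t)\|\to0$ as $t\to\infty$.

2. Let also $\kappa\in C^2$, $g\in L^2(\Omega)$, $\eta^0,v^0,\theta^0\in H^1(\Omega)$, $\min\theta^0>0$, $v^0(0)=0$ and $\theta^0(0)=\tG$. Then there is a unique solution. Its norms in the above class on $Q_T$ and $\max_{\overline Q_T}\theta^{-1}$ are bounded in terms of $T$, $N$, these norms of the data and $\min\theta^0$.
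\end{known}

In \cite{DZ}, the convergence of $\eta$ is proved under the further condition
\begin{equation}\label{nd}
\mbox{for each } \gamma\in[\underline p_S,\overline p_S], \mbox{ the set } \{\eta:\ p(\eta,\tG)=\gamma\} \mbox{ has empty interior.}
\end{equation}
We do not assume \eqref{nd} anywhere.

\begin{theorem}\label{T1}
Assume \eqref{two}, \eqref{data}, and either {\rm(F)} or {\rm(S)}. Then every solution has the following properties.

1. The following estimates hold:
\begin{gather}
\sup_{x\in\overline\Omega}\int_0^\infty\big(|\eta_t|+|p(\eta,\theta)-p_S|\big)(x,t)\,dt\le K,\label{m1}\\
\int_0^\infty\big(\|v\|_\infty+\|\theta-\tG\|_\infty+\|\sigma+p_S\|_\infty\big)\,dt\le K.\label{m2}
\end{gather}

2. There is a measurable function $\eta_S:\overline\Omega\to[\underline\eta,\overline\eta]$ such that
\begin{equation}\label{m3}
\lim_{t\to\infty}\eta(x,t)=\eta_S(x),\qquad p(\eta_S(x),\tG)=p_S(x)\qquad\mbox{for all }x\in\overline\Omega .
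\end{equation}
In particular $\|\eta(\cdot,t)-\eta_S\|_q\to0$ for all $q\in[1,\infty)$.
\end{theorem}

{\bf Remarks:}

1. By \eqref{m1}, no particle crosses a given interval $(\eta_1,\eta_2)$ of specific volumes more than $K/(\eta_2-\eta_1)$ times. This bounds the number of its phase changes. By \eqref{m2}, every particle travels a distance at most $K$.

2. The supremum in \eqref{m1} cannot be moved inside the integral. That would force $\eta_S$ to be continuous, which is false in general \cite[Remark 2 after Theorem 1]{DZ}.

\medskip
The next result shows that no rate can be added, even for a fixed medium and without an external force.

\begin{proposition}\label{Pr}
Assume \eqref{two} with $\kappa\in C^2$, $g=0$, and either {\rm(F)} or {\rm(S)}. Suppose that $p(\eta_u,\tG)=p_\Gamma$ and $p_\eta(\eta_u,\tG)>0$ for some $\eta_u>0$. Then for every function $\alpha(t)\to0$ there is a positive $\eta^0\in H^1(\Omega)$ such that the solution with data $(\eta^0,0,\tG)$ satisfies
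\[
\|\eta(\cdot,t)-\eta_S\|_1\ge\alpha(t),\qquad \int_t^\infty\|v(\cdot,s)\|_\infty\,ds\ge\alpha(t)\qquad\mbox{for all large }t.
\]
\end{proposition}

Thus both \eqref{m1} and \eqref{m2} become false if any positive nondecreasing unbounded weight is inserted in the integrals: take for $\alpha$ the reciprocal of the weight.

Finally we turn to general media. Let $J\subset\R^+$ be an open interval, and suppose only that
\begin{equation}\label{gen}
\Psi,\Psi_\theta\in C^2(J\times\R^+),\qquad \nu,\kappa\in C^1(J\times\R^+),\qquad e_\theta>0,\ \ \nu>0,\ \ \kappa>0 .
\end{equation}
This includes \eqref{two}, van der Waals and radiative gases, and temperature-dependent viscosities.

\begin{theorem}\label{T2}
Assume \eqref{gen}, and let $p_\Gamma\in\R$ and $g\in L^1(\Omega)$ be arbitrary. Consider a solution for which $\eta$ takes its values in a compact interval $[\underline\eta,\overline\eta]\subset J$. Then the left-hand sides of \eqref{m1} and \eqref{m2} are finite, Claim 2 of Theorem \ref{T1} holds, and
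\[
\|v(\cdot,t)\|_{H^1(\Omega)}+\|\theta(\cdot,t)-\tG\|_{H^1(\Omega)}\to0\quad\mbox{as }t\to\infty .
\]
\end{theorem}

{\bf Remarks:}

1. No bound for the temperature uniform in time is assumed. The theorem does not assert global existence or the bounds for $\eta$; the latter can fail \cite[Proposition 1]{DZ}. For $J=\R^+$ it shows that these bounds are \emph{equivalent} to $\sup_x\int_0^\infty|(\log\eta)_t|\,dt<\infty$.

2. The proof of the bounds for $\eta$ in \cite[Lemmas 1, 3, 5 and Section 3.4]{DZ} does not use $\overline\kappa$. Hence Theorem \ref{T1} holds without an upper bound for $\kappa$, with a constant $K$ depending on the solution.

\section{Proofs of the results}

Lemmas \ref{L1}--\ref{L5} give $L^1$-estimates for a reduced system, from which Theorem \ref{T1} follows. We then prove Proposition \ref{Pr} and Theorem \ref{T2}. Throughout,
\[
w:=v_x=\eta_t,\quad \vt:=\theta-\tG,\quad \Sigma:=\sigma+p_S,\quad f:=p(\eta,\tG)-p_S,\quad \mu:=\nu/\eta .
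\]
Since $e_\eta=\theta p_\theta-p$, the last equation in \eqref{sys} reads
\begin{equation}\label{heat}
e_\theta\theta_t=\pi_x+(\mu w-\theta p_\theta)w .
\end{equation}
We also recall the usual combination of the energy and entropy balances:
\begin{equation}\label{en}
\frac{d}{dt}\int_\Omega\Big(\frac{v^2}2+\mathcal E+p_S\eta\Big)dx+\tG D=0,\qquad
D:=\int_\Omega\Big(\frac{\mu w^2}{\theta}+\frac{\kappa\theta_x^2}{\eta\theta^2}\Big)dx .
\end{equation}
Here $\mathcal E:=\Psi-\vt\Psi_\theta\ge\Psi(\eta,\tG)$, because $\Psi$ is concave in $\theta$.

\subsection{Estimates in $L^1$ and proof of Theorem \ref{T1}}

For both theorems we shall write the problem as
\begin{equation}\label{red}
\begin{gathered}
v_t=\Sigma_x,\qquad \mu w=f+b\vt+\Sigma,\qquad (c\vt)_t+bw=(a\vt_x+r_1)_x+r_2,\\
v|_{x=0}=\vt|_{x=0}=0,\qquad \Sigma|_{x=M}=(a\vt_x+r_1)|_{x=M}=0 .
\end{gathered}
\end{equation}
Here $\mu,a,b,c$ are continuous on $\overline Q$, $\underline\eta\le\eta\le\overline\eta$, and for some $L\ge1$
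\begin{gather}
L^{-1}\le\mu,a,c\le L,\qquad |b|+|f|\le L,\qquad |b-p_\theta(\eta,\tG)|\le L|\vt|,\label{H1}\\
\|(w,\vt_x,\mu_t,a_t,b_t,c_t)\|_{L^2(Q)}+\|r_1\|_{L^{2,1}(Q)}+\|r_2\|_{L^1(Q)}+\|(v^0,\vt^0)\|\le L .\label{H2}
\end{gather}
The superscript $0$ denotes the value at $t=0$.

In Lemmas \ref{L1}--\ref{L5} we assume \eqref{red}--\eqref{H2}. There, $K$ denotes constants depending only on $L,M,\underline\eta,\overline\eta$ and the continuous functions $p_\eta(\cdot,\tG)$, $p_\theta(\cdot,\tG)$ on $[\underline\eta,\overline\eta]$. Dependence on further parameters, in particular on $\ep\in(0,1]$, is shown by a subscript. We put $\lambda:=p_\eta(\eta,\tG)$.

We start with a time-harmonic problem. Consider the complex spaces
\begin{gather*}
\mathcal H:=\{(\phi,\chi)\in H^1(\Omega)^2:\ \phi(M)=\chi(0)=0\},\\
X:=C(\overline\Omega)\times C(\overline\Omega)\times L^1(\Omega).
\end{gather*}

\begin{lemma}\label{L1}
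Let $\mu_*,a_*,b_*,c_*,\lambda_*$ be the values of $\mu,a,b,c,\lambda$ at some fixed time. For real $\tau$ with $|\tau|\ge\ep$, $h\in L^1(\Omega)^2$ and $j\in L^2(\Omega)^2$, there is a unique $U=(Z_1,Z_2,Z_3)\in\mathcal H\times L^1(\Omega)$ such that
\begin{equation}\label{harm}
\begin{gathered}
(i\tau\mu_*-\lambda_*)Z_3=i\tau(Z_1+b_*Z_2)+h_1,\\
\int_\Omega\big[(Z_{1x}+j_1)\bar\phi_x+i\tau Z_3\bar\phi\,\big]dx=0,\\
\int_\Omega\big[(a_*Z_{2x}+j_2)\bar\chi_x+(i\tau c_*Z_2+b_*Z_3-h_2)\bar\chi\,\big]dx=0
\end{gathered}
\end{equation}
for all $(\phi,\chi)\in\mathcal H$. Write $U=\mathcal M_0(\tau)h+\mathcal M_1(\tau)j$. Then, for $0\le n\le3$,
\begin{equation}\label{symb}
\|\partial_\tau^n\mathcal M_0\|_{L^1\to X}\le K_\ep|\tau|^{-1/2-n},\qquad
\|\partial_\tau^n\mathcal M_1\|_{L^2\to X}\le K_\ep|\tau|^{-1/4-n}.
\end{equation}
\end{lemma}
{\bf Proof:} Put $Y:=(\mu_*+i\lambda_*/\tau)^{-1}$. Whatever the sign of $\lambda_*$,
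\[
\operatorname{Re}Y\ge K_\ep^{-1},\qquad |\partial_\tau^nY|\le K_\ep|\tau|^{-n}\quad(0\le n\le3).
\]
With $W:=Z_1+b_*Z_2$, the first equation means $Z_3=Y(W+h_1/(i\tau))$. The other two then become $\mathcal L(\tau)Z=G$ for $Z=(Z_1,Z_2)$, where
\begin{align*}
\langle\mathcal LZ,(\phi,\chi)\rangle&=\int_\Omega\big[Z_{1x}\bar\phi_x+a_*Z_{2x}\bar\chi_x+i\tau c_*Z_2\bar\chi+YW(i\tau\bar\phi+b_*\bar\chi)\big]dx,\\
\langle G,(\phi,\chi)\rangle&=\int_\Omega\Big[h_2\bar\chi-Yh_1\Big(\bar\phi+\frac{b_*\bar\chi}{i\tau}\Big)-j_1\bar\phi_x-j_2\bar\chi_x\Big]dx .
\end{align*}
Equip $\mathcal H$ with the norm $|Z|_\tau^2:=\|Z_x\|^2+|\tau|\|Z\|^2$, and use the same notation for each component. For any $Z\in\mathcal H$ let $\gamma$ be the dual norm of $\mathcal LZ$. Testing with $(Z_1,0)$ and $(0,Z_2)$ gives
\begin{gather}
\|Z_{1x}\|^2+i\tau\int_\Omega YW\bar Z_1\,dx=G_1,\label{t1}\\
\int_\Omega\big(a_*|Z_{2x}|^2+i\tau c_*|Z_2|^2+YWb_*\bar Z_2\big)dx=G_2,\label{t2}
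\end{gather}
with $|G_1|\le\gamma|Z_1|_\tau$ and $|G_2|\le\gamma|Z_2|_\tau$. The imaginary part of \eqref{t1}, followed by its real part, yields
\[
|Z_1|_\tau\le K_\ep(\gamma+|Z_2|_\tau).
\]
Now divide \eqref{t1} by $i\tau$, add \eqref{t2} and take the real part:
\[
\int_\Omega\big(a_*|Z_{2x}|^2+|W|^2\operatorname{Re}Y\big)dx\le K_\ep\gamma|Z|_\tau .
\]
Since $\|Z_2\|\le M\|Z_{2x}\|$, the imaginary part of \eqref{t2} then gives $|\tau|\|Z_2\|^2\le K_\ep\gamma|Z|_\tau$. Together these inequalities imply $|Z|_\tau\le K_\ep\gamma$. As $\mathcal L$ is a compact perturbation of a coercive operator, it is invertible, and $\|\mathcal L^{-1}\|\le K_\ep$.

In the same norms $\|\partial_\tau^n\mathcal L\|\le K_\ep|\tau|^{-n}$. Differentiating $\mathcal L\mathcal L^{-1}=1$, we obtain $\|\partial_\tau^n\mathcal L^{-1}\|\le K_\ep|\tau|^{-n}$. A function vanishing at one end of $\Omega$ satisfies
\[
\|\phi\|_\infty^2\le2\|\phi\|\|\phi_x\|\le|\tau|^{-1/2}|\phi|_\tau^2 .
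\]
Hence the dual norm of $\partial_\tau^nG$ is at most $K_\ep|\tau|^{-n}(|\tau|^{-1/4}\|h\|_1+\|j\|)$. A second use of the same inequality gives \eqref{symb} for $Z_1,Z_2$. The formula for $Z_3$ gives it for the last component. $\ \Box$

\medskip
Extend $\eta,\lambda,\mu,a,b,c$ to $t<0$ by their values at $t=0$, and extend $v,w,\Sigma,\vt,f,r_1,r_2$ by zero. The relation $\mu w=f+b\vt+\Sigma$ remains true. With the Dirac mass $\delta_0$ in time, we have on $\Omega\times\R$
\begin{equation}\label{ext}
\begin{gathered}
\Sigma=-\partial_tI^*v+(I^*v^0)\delta_0,\qquad f_t=\lambda w+f^0\delta_0,\\
(c\vt)_t+bw=(a\vt_x+r_1)_x+r_2+c^0\vt^0\delta_0 .
\end{gathered}
\end{equation}
We do not yet know that the $L^1$-norms are finite, so we use a weight. For $T\ge1/\ep$ put
\[
\omega(t):=\frac1{1+|t|/T},\qquad [y]_q:=\int_\R\omega(t)\|y(\cdot,t)\|_q\,dt,\qquad \Lambda:=[w]_1+[\vt]_\infty .
\]
Then $\Lambda<\infty$ by \eqref{H2}, since $\omega\in L^2(\R)$. Moreover
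\begin{equation}\label{wt}
\omega(t)\le(1+\ep|s|)\,\omega(t-s)\qquad(t,s\in\R).
\end{equation}
No constant below depends on $T$.

Fix a real Schwartz function $k(t)$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\Pi_\ell$ be the convolution in time with $\ell k(\ell t)$. By \eqref{wt},
\begin{equation}\label{low}
[\partial_t\Pi_\ep y]_q\le K\ep[y]_q .
\end{equation}
The next lemma controls all the frequencies above $\ep$.

\begin{lemma}\label{L2}
The following estimate holds:
\[
[\Sigma-\Pi_\ep\Sigma]_\infty+[\vt-\Pi_\ep\vt]_\infty+[w-\Pi_\ep w]_1\le\ep\Lambda+K_\ep .
\]
\end{lemma}
{\bf Proof:} 1. Fix $t_0\in\R$ and mark by an asterisk the values at time $t_0$. Set
\[
R(t,t_0):=\|(\eta-\eta_*,\mu-\mu_*,a-a_*,b-b_*,c-c_*)(\cdot,t)\|\;\|(w,\vt_x)(\cdot,t)\| .
\]
The five functions in the first factor have time derivatives bounded in $L^2(\Omega\times\R)$. So the Cauchy--Schwarz inequality gives
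\begin{equation}\label{R}
\int_\R R(t_0-s,t_0)\,dt_0\le K|s|\qquad(s\in\R).
\end{equation}
To freeze the coefficient $a$, introduce
\[
\psi:=I\big((a/a_*-1)\vt_x\big),\qquad \Theta:=\vt+\psi,
\]
so that $a_*\Theta_x=a\vt_x$ and $\Theta|_{x=0}=0$. Put
\[
q_1:=(\mu_*-\mu)w+(b-b_*)\vt-b_*\psi,\qquad q_2:=(c_*-c)\vt+c_*\psi .
\]
Then $\mu_*w=f+\Sigma+b_*\Theta+q_1$, and \eqref{ext} implies
\begin{align*}
(\mu_*\partial_t-\lambda_*)w&=\partial_t(\Sigma+b_*\Theta)+h_1,& h_1&:=\partial_tq_1+(\lambda-\lambda_*)w+f^0\delta_0,\\
c_*\Theta_t+b_*w&=(a_*\Theta_x+r_1)_x+h_2,& h_2&:=\partial_tq_2+(b_*-b)w+r_2+c^0\vt^0\delta_0 .
\end{align*}
At time $t$ we have
\begin{equation}\label{err}
\|\psi\|_\infty+\|q_1\|_1+\|q_2\|_1+\|(b_*-b)w\|_1\le KR(t,t_0).
\end{equation}

The functions $v,w,\Theta,\Theta_x,q_1,q_2$ belong to $L^2(\Omega\times\R)$, and $r_1,r_2$ are integrable in time. Thus their Fourier transforms in time are functions of $\tau$. The same holds for $\hat\Sigma=I^*(v^0-i\tau\hat v)$. For almost every $\tau$, the triple $(\hat\Sigma,\hat\Theta,\hat w)$ solves \eqref{harm} with data $(\hat h_1,\hat h_2)$ and $j=(v^0,\hat r_1)$. Therefore
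\begin{equation}\label{rep}
(\hat\Sigma,\hat\Theta,\hat w)=\mathcal M_0(\hat h_1,\hat h_2)+\mathcal M_1(v^0,\hat r_1)\qquad\mbox{for a.e. }|\tau|\ge\ep .
\end{equation}

2. Let $\ell\ge\ep$ and $\Delta_\ell:=\Pi_{2\ell}-\Pi_\ell$. The symbol of $\Delta_\ell$ is supported in $\ell\le|\tau|\le4\ell$. Multiply it by $i\tau\mathcal M_0$, $\mathcal M_0$ or $\mathcal M_1$. By \eqref{symb} and three integrations by parts, the inverse Fourier transforms of these products have operator norms at most $K_\ep\gamma_\ell(s)$ times $\ell^{1/2}$, $\ell^{-1/2}$ and $\ell^{-1/4}$ respectively, where
\[
\gamma_\ell(s):=\ell(1+\ell|s|)^{-3},\qquad \int_\R(1+\ell|s|)\gamma_\ell(s)\,ds=2 .
\]
Use \eqref{rep} to write $\Delta_\ell(\Sigma,\Theta,w)$ as a convolution, and evaluate this continuous function of time at $t_0$. By \eqref{err}, $\vt=\Theta-\psi$ and $\ell\ge\ep$,
\begin{multline*}
\|\Delta_\ell(\Sigma,\vt,w)(t_0)\|_X\le K_\ep\ell^{-1/4}\gamma_\ell(t_0)+K_\ep\ell^{1/2}\int_\R\gamma_\ell(s)R(t_0-s,t_0)\,ds\\
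+K_\ep\ell^{-1/4}\int_\R\gamma_\ell(s)\big(\|(\lambda-\lambda_*)w\|_1+\|r_1\|+\|r_2\|_1\big)(t_0-s)\,ds .
\end{multline*}
The constants do not depend on $t_0$.

3. By uniform continuity, $|\lambda-\lambda_*|\le\delta+K_\delta|\eta-\eta_*|$ for every $\delta>0$. Hence $\|(\lambda-\lambda_*)w\|_1\le\delta\|w\|_1+K_\delta R$. Multiply the inequality of step 2 by $\omega(t_0)$ and integrate in $t_0$. Use \eqref{wt} for the term with $\delta\|w\|_1$, and $\omega\le1$, \eqref{H2}, \eqref{R} for the others. Each term containing $R$ gains the factor $\int|s|\gamma_\ell\,ds\le2/\ell$. We obtain
\[
\int_\R\omega\,\|\Delta_\ell(\Sigma,\vt,w)\|_X\,dt\le K_\ep\ell^{-1/4}(\delta\Lambda+K_\delta).
\]
Sum over $\ell=2^n\ep$, $n\ge0$. The series converges absolutely in $L^1(\omega\,dt;X)$, and its sum in the sense of distributions is $(1-\Pi_\ep)(\Sigma,\vt,w)$. It remains to choose $\delta$ small in terms of $\ep$. $\ \Box$

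\medskip
Define the quasistatic temperature $z:=-I\big(a^{-1}I^*(bw)\big)$. At each time it solves
\begin{equation}\label{z}
(az_x)_x=bw,\qquad z|_{x=0}=0,\quad az_x|_{x=M}=0 .
\end{equation}

\begin{lemma}\label{L3}
The quantity $E:=[\Sigma]_\infty+[\vt-z]_\infty$ satisfies $E\le K\ep\Lambda+K_\ep$.
\end{lemma}
{\bf Proof:} The first formula in \eqref{ext}, estimate \eqref{low} and $\|I^*v\|_\infty\le M\|w\|_1$ give $[\Pi_\ep\Sigma]_\infty\le K\ep\Lambda+K$. With Lemma \ref{L2}, this bounds $[\Sigma]_\infty$.

Next apply $I^*\Pi_\ep$ to the last equation in \eqref{ext}. By \eqref{low}, \eqref{H2} and the boundary condition at $x=M$,
\[
[\Pi_\ep(a\vt_x)+I^*\Pi_\ep(bw)]_1\le K\ep\Lambda+K .
\]
Estimate \eqref{R} bounds the commutators:
\[
[\Pi_\ep(a\vt_x)-a\Pi_\ep\vt_x]_1+[\Pi_\ep(bw)-b\Pi_\ep w]_1\le K\int_\R\ep|k(\ep s)||s|\,ds\le K/\ep .
\]
By Lemma \ref{L2} we may also replace $\Pi_\ep w$ by $w$. Since $I^*(bw)=-az_x$, this gives
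\[
[\Pi_\ep\vt-z]_\infty\le L\,[a(\Pi_\ep\vt-z)_x]_1\le K\ep\Lambda+K_\ep .
\]
One more use of Lemma \ref{L2} replaces $\Pi_\ep\vt$ by $\vt$. $\ \Box$

\medskip
The following elementary lemma expresses the loss of heat through the end $x=0$.

\begin{lemma}\label{L4}
Let $a,m$ be measurable functions on $\Omega$ with $L^{-1}\le a\le L$ and $0\le m\le L^3$, and let $G\in L^1(\Omega)$. If
\[
-(az_x)_x+mz=G,\qquad z(0)=0,\quad (az_x)(M)=0,
\]
then, with a constant $\beta=\beta(L,M)\in(0,1)$,
\[
\|mz\|_1\le(1-\beta)\|G\|_1,\qquad \|z\|_\infty\le2LM\|G\|_1 .
\]
\end{lemma}
{\bf Proof:} By the maximum principle $|z|\le\tilde z$, where $\tilde z$ solves the same problem with $|G|$. The solution of the Volterra equation $y=1+I^*(a^{-1}I^*(my))$ satisfies $1\le y\le1/\beta$ for some $\beta(L,M)\in(0,1)$. It also satisfies $(ay_x)_x=my$ and $(ay_x)(M)=0$, so $\int_\Omega(ay_x\tilde z_x+my\tilde z)\,dx=0$. Testing the equation for $\tilde z$ with $1-y/y(0)$, we therefore get
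\[
\int_\Omega m\tilde z\,dx=\int_\Omega\Big(1-\frac y{y(0)}\Big)|G|\,dx\le(1-\beta)\|G\|_1 .
\]
The second bound follows from $|az_x|=|I^*(G-mz)|\le2\|G\|_1$. $\ \Box$

\begin{lemma}\label{L5}
Under conditions \eqref{red}--\eqref{H2}, properties \eqref{m1}--\eqref{m3} hold.
\end{lemma}
{\bf Proof:} 1. Put $h:=\Sigma+b(\vt-z)$ and $m:=b^2/\mu$. Then $[h]_\infty\le KE$, and by \eqref{red}, \eqref{z}
\[
\mu w=f+bz+h,\qquad -(az_x)_x+mz=-\frac b\mu(f+h).
\]
For $t\ge0$ consider the functional
\[
\Phi(t):=\int_\Omega\int_{\underline\eta}^{\eta(x,t)}|p_\theta(\zeta,\tG)|\,\sgn\big(p(\zeta,\tG)-p_S(x)\big)\,d\zeta\,dx,\qquad |\Phi|\le K .
\]
The change of variables $\zeta=\eta(x,t)$ is valid for bounded Borel integrands, since $\eta(x,\cdot)$ is locally absolutely continuous. Hence $\Phi$ is locally absolutely continuous and $\Phi'=\int_\Omega|p_\theta(\eta,\tG)|\,w\sgn f\,dx$. By \eqref{H1} and Lemma \ref{L4},
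\begin{align*}
\Phi'+L\|\vt\|\|w\|&\ge\int_\Omega\frac{|b|}{\mu}(f+bz+h)\sgn f\,dx\\
&\ge\|bf/\mu\|_1-\|mz\|_1-\|bh/\mu\|_1\ \ge\ \beta\|bf/\mu\|_1-2\|bh/\mu\|_1 .
\end{align*}
Since $\omega$ decreases on $\R^+$, integration by parts gives $\int_0^t\omega\Phi'\,ds\le2\sup|\Phi|$. Also $\int_0^\infty\|\vt\|\|w\|\,dt\le K$. Thus $[bf/\mu]_1\le K(1+E)$, and the second bound of Lemma \ref{L4} yields
\begin{equation}\label{th}
[\vt]_\infty\le[z]_\infty+E\le K(1+E).
\end{equation}

2. Fix any $x\in\overline\Omega$. The relation $\mu w=f+b\vt+\Sigma$ implies
\[
\frac{d}{dt}\int_{\underline\eta}^{\eta(x,t)}\sgn\big(p(\zeta,\tG)-p_S(x)\big)\,d\zeta=w\sgn f\ge|w|-\frac2\mu|b\vt+\Sigma| .
\]
Integrating against $\omega$ as before and using \eqref{th}, we find
\begin{equation}\label{w}
\sup_{x\in\overline\Omega}\int_0^\infty\omega(t)|w(x,t)|\,dt\le K(1+E).
\end{equation}

3. Estimates \eqref{th}, \eqref{w} and Lemma \ref{L3} give $\Lambda\le K\ep\Lambda+K_\ep$, with $K$ independent of $\ep$. Fix $\ep$ so that $K\ep\le1/2$. Since $\Lambda$ is finite, $\Lambda$ and $E$ are bounded independently of $T$. Let $T\to\infty$. By monotone convergence,
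\[
\sup_{x\in\overline\Omega}\int_0^\infty|w|\,dt+\int_0^\infty(\|\vt\|_\infty+\|\Sigma\|_\infty)\,dt\le K .
\]
As $\|v\|_\infty\le\|w\|_1$ and $p(\eta,\theta)-p_S=\mu w-\Sigma$, this proves \eqref{m1} and \eqref{m2}.

For every $x$, the function $\eta(x,\cdot)$ has finite variation and hence a limit $\eta_S(x)$. The function $f=\mu w-b\vt-\Sigma$ is integrable in time and tends to $p(\eta_S(x),\tG)-p_S(x)$. This limit must vanish, which proves \eqref{m3}. $\ \Box$

\medskip
{\bf Proof of Theorem \ref{T1}:} By \eqref{two} and \eqref{heat}, system \eqref{red} holds with
\begin{gather*}
a=\frac{\kappa(\eta,\tG)}{\tG\eta},\qquad b=p_1(\eta),\qquad c=\frac{c_V}{\tG},\\
r_1=\frac{\kappa(\eta,\theta)-\kappa(\eta,\tG)}{\tG\eta}\,\vt_x,\qquad r_2=\frac{(\mu w-b\vt)w}{\tG}.
\end{gather*}
We use the bounds of Theorem \ref{A}. The coefficients $\mu,a,b,c$ are $C^1$ functions of $\eta$, so their time derivatives are at most $K|w|$ in modulus. Since $\kappa$ is bounded and of class $C^1$, we have $|\kappa(\eta,\theta)-\kappa(\eta,\tG)|\le K|\vt|$ for all $\theta>0$. Hence
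\[
\|r_1\|+\|r_2\|_1\le K(\|\vt_x\|^2+\|w\|^2).
\]
Thus \eqref{H1} and \eqref{H2} hold with $L$ depending only on the parameters allowed in the theorem, and Lemma \ref{L5} applies. The convergence in $L^q(\Omega)$ follows by dominated convergence. $\ \Box$

\subsection{Proof of Proposition \ref{Pr}}

We place a thin layer of particles just above the threshold that separates the motions towards larger and smaller volumes.

1. The function $\Psi(\eta,\tG)+p_\Gamma\eta$ is nonincreasing near $0$ and nondecreasing near $\infty$. So it attains its minimum at some $\eta_m$. Put
\[
F_0(\zeta):=p(\eta_ue^{\zeta/\nu},\tG)-p_\Gamma,\qquad F_1(\zeta):=p_1(\eta_ue^{\zeta/\nu}),\qquad \lambda_0:=F_0'(0)>0,
\]
and fix $r>0$ such that $|F_0'-\lambda_0|\le\lambda_0/4$ on $[-4r,4r]$. For $0<l<M/2$, consider data $(\eta^0,0,\tG)$ with $\eta^0\in H^1(\Omega)$ such that
\begin{equation}\label{lay}
\begin{gathered}
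|\nu\log(\eta^0/\eta_u)|\le2r\ \mbox{ on }[0,l],\\
\eta^0\mbox{ is affine on }[l,2l],\qquad \eta^0=\eta_m\ \mbox{ on }[2l,M].
\end{gathered}
\end{equation}
They satisfy \eqref{data} with one fixed $N$. So the constants $K,K_0,K_1$ below depend neither on $l$ nor on $\eta^0$.

Identity \eqref{en} gives $\sup_t\|v\|^2+\int_0^\infty D\,dt\le Kl$. Also $\|\vt\|_\infty\le\|\theta\|\|\theta_x/\theta\|\le KD^{1/2}$. With $u:=I^*v$ we obtain
\begin{equation}\label{small}
\|u\|_{L^\infty(Q)}+\|\vt\|_{L^{\infty,2}(Q)}\le Kl^{1/2}.
\end{equation}
As in \cite{P,DZ}, for each $x$ the function $q:=\nu\log(\eta/\eta_u)+u$ solves
\begin{equation}\label{ode}
q_t=F_0(q-u)+F_1(q-u)\vt .
\end{equation}

2. For fixed $x$, consider the integral equation
\[
\bar q(t)=-\int_t^\infty e^{\lambda_0(t-s)}\big[F_0(\bar q-u)-\lambda_0\bar q+F_1(\bar q-u)\vt\big](s)\,ds
\]
in the set of continuous functions with $|\bar q|\le r$. If $|u|\le r$, then by \eqref{small} the right-hand side is bounded by $r/4+Kl^{1/2}$. Its Lipschitz constant in the norm $\sup_te^{-\lambda_0t/2}|\bar q(t)|$ is at most $1/2+Kl^{1/2}$. Fix $l$ so small that $|u|\le r$ and these two numbers are at most $r$ and $3/4$ respectively.

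The contraction principle gives a unique solution $\bar q$, and it satisfies \eqref{ode}. For two pairs of functions of time $(u_1,\vt_1)$, $(u_2,\vt_2)$ with the bounds \eqref{small}, it also gives
\begin{equation}\label{lip}
|\bar q_1(0)-\bar q_2(0)|\le K\int_0^\infty e^{-\lambda_0s/2}\big(|u_1-u_2|+|\vt_1-\vt_2|\big)\,ds .
\end{equation}
Apply \eqref{lip} to two values of $x$. By Theorem \ref{A}, $\bar q^0:=\bar q(\cdot,0)$ belongs to $H^1(\Omega)$ and
\[
\|\bar q^0_x\|\le K\int_0^\infty e^{-\lambda_0s/2}(\|v\|+\|\vt_x\|)\,ds\le K_0 .
\]

Let $\phi$ be a Lipschitz function with $0<\phi\le r$ on $(0,l]$. The set
\[
\mathcal C:=\{\xi\in H^1(0,l):\ |\xi|\le r,\ \|\xi_x\|_{L^2(0,l)}\le K_0\}
\]
is convex and compact in $C[0,l]$. For $\xi\in\mathcal C$, define $\eta^0$ by \eqref{lay} and $\nu\log(\eta^0/\eta_u)=\xi+\phi$ on $[0,l]$. The map $\xi\mapsto\bar q^0|_{[0,l]}$ sends $\mathcal C$ into itself.

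This map is continuous. Indeed, the data are bounded in $H^1(\Omega)$. So the bounds and uniqueness in Theorem \ref{A}, Claim 2, show by compactness that $(v,\theta)$ depends continuously on $\xi$ in $C(\overline Q_T)$ for each $T$. Then \eqref{lip} applies, its tail being controlled by \eqref{small}. By Schauder's theorem there are data for which
\[
q(x,0)-\bar q(x,0)=\phi(x)\qquad\mbox{on }[0,l].
\]

3. Let $0<x\le l$. By \eqref{ode}, the difference $y:=q-\bar q$ solves $y_t=\tilde\lambda y$ with $|\tilde\lambda|\le K(1+\|\vt\|_\infty)$. So by \eqref{m2}, for some $K_1\ge1$,
\[
0<y(x,t)\le K_1e^{K_1t}\phi(x).
\]
Since $u\to0$, Theorem \ref{T1} shows that $q$ tends to $q_S:=\nu\log(\eta_S(x)/\eta_u)$, with $F_0(q_S)=0$ and $q_S\ge-r$. If $q_S\le4r$, then $q_S=0$. In that case $\tilde\lambda\ge3\lambda_0/4-K\|\vt\|_\infty$ for large $t$, which contradicts the boundedness of $y$. Hence $q_S>4r$.

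On the other hand, $\nu\log(\eta/\eta_u)=\bar q+y-u\le3r$ whenever $y\le r$. Therefore
\begin{equation}\label{gap}
\eta_S(x)-\eta(x,t)\ge c_0:=\eta_u\big(e^{4r/\nu}-e^{3r/\nu}\big)\qquad\mbox{if }K_1e^{K_1t}\phi(x)\le r .
\end{equation}
We may assume that $\alpha$ is positive, continuous and strictly decreasing. Let $t(x)$ be the inverse of $t\mapsto\alpha(t)/c_0$, extended by zero for $x\ge\alpha(0)/c_0$. As $K_1$ does not depend on $\phi$, we can choose
\[
\phi(x):=\frac r{K_1l}\int_0^xe^{-K_1t(x')}\,dx'\le\frac r{K_1}e^{-K_1t(x)} .
\]
For large $t$, \eqref{gap} then applies to all $0<x\le\bar x:=\alpha(t)/c_0$, and so
\[
\int_t^\infty v(\bar x,s)\,ds=\int_0^{\bar x}\big(\eta_S(x)-\eta(x,t)\big)\,dx\ge\alpha(t).
\]
Both assertions follow. $\ \Box$

\subsection{Proof of Theorem \ref{T2}}

We first show that the temperature eventually stays near $\tG$. After that, the behaviour of the medium at extreme temperatures plays no role.

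\begin{lemma}\label{L6}
Under the hypotheses of Theorem \ref{T2}, there is $t_1$ such that $|\vt|\le\tG/2$ for $t\ge t_1$ and $w,\theta_x,\theta_t\in L^2(\Omega\times(t_1,\infty))$. Moreover $\|\Sigma\|+\|\theta_x\|\to0$ as $t\to\infty$.
\end{lemma}
{\bf Proof:} 1. By \eqref{en} and the bounds for $\eta$, we have $D\in L^1(\R^+)$. Call a time \emph{good} if $\|\vt\|_\infty\le\tG/2$ at that time. The constants in this proof depend only on $M$, $\|p_S\|_\infty$ and the medium on $[\underline\eta,\overline\eta]\times[\tG/2,3\tG/2]$. Put
\[
A:=\frac\kappa\eta,\qquad F:=p(\eta,\theta)-p_S,\qquad y_1:=\int_\Omega\frac{\Sigma^2}\mu\,dx,\qquad y_2:=\int_\Omega\frac{\pi^2}A\,dx .
\]
Since $\mu w=\Sigma+F$, at good times
\begin{equation}\label{good}
\begin{gathered}
\|w\|^2+y_2\le CD,\qquad \|\vt\|_\infty^2\le Cy_2,\\
y_1\le C(1+\|w\|^2),\qquad \|w\|^2\le C(1+y_1).
\end{gathered}
\end{equation}
If a time is not good, let $x_1$ be the first point where $|\vt|=\tG/2$. Then $\tG^2/4\le M\int_0^{x_1}\theta_x^2\,dx\le CD$. Consequently there is a constant $B$ such that every time with sufficiently small $D$ is good and has $y_1\le B$.

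2. The functions $y_1,y_2$ are locally absolutely continuous, and
\begin{align*}
\frac12y_1'+\|\Sigma_x\|^2&=-\int_\Omega\Big[\frac12(1/\mu)_t\Sigma^2+(F/\mu)_t\Sigma\Big]dx,\\
\frac12y_2'+\int_\Omega\theta_t\pi_x\,dx&=-\frac12\int_\Omega(1/A)_t\pi^2\,dx .
\end{align*}
To justify the second identity, let the superscript $+$ denote a time shift by $s$. Integration by parts and $\theta_x=\pi/A$ give
\[
\int_\Omega(\theta^+-\theta)(\pi^++\pi)_x\,dx=-(y_2^+-y_2)-\int_\Omega\Big(\frac1{A^+}-\frac1A\Big)\pi^+\pi\,dx .
\]
Divide by $s$ and let $s\to0$, using $\theta_t,\pi_x,(1/A)_t\in L^2(Q_T)$ and $\pi\in L^4(Q_T)$. The first identity follows in the same way from $v_t=\Sigma_x$ and $v_x=(\Sigma+F)/\mu$.

At good times, the time derivatives of $1/\mu$, $F/\mu$ and $1/A$ are bounded by $C(|w|+|\theta_t|)$. Moreover, \eqref{heat} gives $|e_\theta\theta_t-\pi_x|\le C(1+|\Sigma|)|w|$. We also have
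\[
\|\Sigma\|+\|\Sigma^2\|\le C(1+y_1)^{1/2}\|\Sigma_x\|,\quad \|\pi^2\|\le Cy_2^{1/2}\|\pi_x\|,\quad \|\Sigma\|_\infty^2\le Cy_1^{1/2}\|\Sigma_x\| .
\]
Young's inequality now yields, at good times and with some $c_1,C_1>0$,
\begin{gather*}
y_1'+\|\Sigma_x\|^2\le C_1(1+y_1)(\|w\|^2+\|\theta_t\|^2),\\
y_2'+2c_1(\|\theta_t\|^2+\|\pi_x\|^2)\le C_1y_2\|\pi_x\|^2+C_1\big(1+y_1^{1/2}\|\Sigma_x\|\big)\|w\|^2 .
\end{gather*}

3. Choose $\delta>0$ so small that $C_1\delta(B+4)\le c_1$, and that at good times $y_2\le\delta(B+3)$ implies $\|\vt\|_\infty\le\tG/4$. Put $y:=\delta y_1+y_2$. At good times with $y\le\delta(B+3)$, the last two inequalities and \eqref{good} give
\begin{equation}\label{boot}
y'+\frac\delta2\|\Sigma_x\|^2+c_1(\|\theta_t\|^2+\|\pi_x\|^2)\le C_2D .
\end{equation}
Since $D\in L^1(\R^+)$, step 1 provides a good time $t_1$ with
\[
y(t_1)\le\delta(B+1),\qquad C_2\int_{t_1}^\infty D\,dt\le\delta .
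\]
On any interval $[t_1,t_2]$ where $\|\vt\|_\infty\le\tG/2$ and $y\le\delta(B+3)$, inequality \eqref{boot} improves these bounds to $y\le\delta(B+2)$ and $\|\vt\|_\infty\le\tG/4$. By continuity they hold for all $t\ge t_1$.

The integrability assertions follow from \eqref{good} and \eqref{boot}. By Poincar\'e's inequality, \eqref{boot} also gives $y'+C^{-1}y\le C_2D$, whence $y\to0$. $\ \Box$

\medskip
{\bf Proof of Theorem \ref{T2}:} Take $t_1$ as the initial time. By \eqref{heat}, system \eqref{red} holds with
\begin{gather*}
a=\frac{\kappa(\eta,\theta)}{\tG\eta},\qquad b=\int_0^1p_\theta(\eta,\tG+\xi\vt)\,d\xi,\qquad c=\frac{e_\theta(\eta,\theta)}{\tG},\\
r_1=0,\qquad r_2=c_t\vt+\frac{(\mu w+\tG b-\theta p_\theta)w}{\tG}.
\end{gather*}
The coefficients $\mu,a,b,c$ are $C^1$ functions of $(\eta,\theta)$, and this pair stays in a compact subset of $J\times\R^+$. So their time derivatives are bounded by $C(|w|+|\theta_t|)$, and $|r_2|\le C(w^2+\vt^2+\theta_t^2)$. By Lemma \ref{L6}, conditions \eqref{H1} and \eqref{H2} hold with some finite $L$.

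Lemma \ref{L5} gives \eqref{m3} and bounds the integrals in \eqref{m1}, \eqref{m2} over $(t_1,\infty)$. The integrals over $(0,t_1)$ are bounded because $w,\Sigma,\vt\in L^2(0,t_1;H^1(\Omega))$. Finally, $\|f\|\to0$ by \eqref{m3} and dominated convergence. Together with Lemma \ref{L6} and $\mu w=f+b\vt+\Sigma$, this gives $\|v_x\|+\|\theta_x\|\to0$. The conditions at $x=0$ then yield the convergence in $H^1(\Omega)$. $\ \Box$

\end{document}
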